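\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cons}{Corollary}
\newtheorem{example}{Example}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\F}{{\bf F}}
\newcommand{\D}{{\cal D}}
\newcommand{\G}{{\cal G}}
\newcommand{\s}{{\cal S}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\La}{\Lambda}
\newcommand{\lto}{\longrightarrow}

\begin{document}
\title{Poisson formula for arbitrary subspaces of higher local fields and adelic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distributions, virtual measures and a Fourier transform are constructed for any two vector spaces in duality over a finite field. The main result is a Poisson formula for every closed subspace. It applies to all admissible triples of complete, countably filtered $C_n$-spaces, for all $n$, and it contains both Poisson formulas of Osipov and Parshin for such spaces. We determine which subspaces have characteristic functions in the same space of distributions, and when all automorphisms act on this space.
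\end{abstract}

\section{Introduction}

On a locally compact abelian group the Poisson formula holds for every closed subgroup. Local fields and adelic spaces of dimension $n>1$ are not locally compact, and it is not evident where the characteristic function of a subgroup should live.

For schemes over a finite field, these spaces are objects of the categories $C_n$ of D.~V.~Osipov \cite{O}. For $n=2$, Osipov and A.~N.~Parshin \cite{OP1}, using an idea of M.~Kapranov \cite{K}, constructed spaces $\D$, $\D'$ and a Fourier transform on them. They proved the Poisson formula for two kinds of admissible triples
\begin{equation}\label{triple}
0\lto V'\stackrel{\alpha}{\lto}V\stackrel{\beta}{\lto}V''\lto 0 .
\end{equation}
In their formula I, the filtration of $V'$ reaches $V'$ and the filtration of $V''$ reaches $0$. In their formula II, the quotients of the filtration are compact for $V'$ and discrete for $V''$. On a surface this covers the subspaces $\A_{12}(D)$ and $\A_{02}$ of the adelic space, and it gives the Riemann--Roch theorem \cite{OP3}. The third basic subspace $\A_{01}$ has no characteristic function in either $\D$ or $\D'$.

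A parallel theory for arithmetic surfaces is given in \cite{OP2}; see also \cite{Kaz,LZ} for dimension two. The extension to $C_n$ was proposed in the introduction to \cite{OP1}. A.~Deitmar \cite{D} defined spaces of smooth functions for all $n$, but his Poisson formula requires $V'$ to be discrete and $V''$ to be compact at every level of the filtrations. This leaves two problems.

\medskip
{\bf Problem 1.} {\em Obtain the Poisson formula for all admissible triples in all dimensions.}

{\bf Problem 2.} {\em Decide whether this can be done in a single space, with one characteristic function for each subspace up to a scalar, and with a projective action of the automorphisms.}
\medskip

We solve the first problem and answer the second in the negative.

Our construction uses only the duality between $V$ and $\check V$, and no filtration. The duality determines the compact and the open subspaces (section~\ref{dual}). We write $W\sim Z$ for closed subspaces if
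$$
W\cap U\subset Z+K,\qquad Z\cap U\subset W+K
$$
for some compact $K$ and some open $U$. Such a pair has a line of virtual measures $\mu(W\mid Z)$ (section~\ref{vm}). To every closed $W$ we attach a complex vector space $\G_W(V)$, characterized by a universal property (section~\ref{bs}). Here $W$ plays the role of the term $F(o)$ of the filtration in \cite{OP1}.

A closed subspace $Z$ has a characteristic function in $\G_W(V)$ {\em if and only if} $Z\sim W$. In this case its characteristic functions $\delta_{Z,\mu}$ are parametrized by $\mu\in\mu(W\mid Z)$ (theorem~\ref{th1}). There is a Fourier transform $\F\colon\G_W(V)\to\G_{W^\perp}(\check V)$, and our main result is that
$$
\F(\delta_{Z,\mu})=\delta_{Z^\perp,\check\mu}
$$
for all $Z$ in the class of $W$, with an explicit $\check\mu$ (theorem~\ref{th2}). Since $W$ is arbitrary, no condition is imposed on $Z$.

Section~\ref{ndim} applies this to $C_n$-spaces. There we also find all triples for which every automorphism of $V$ acts on $\G_{V'}(V)$ (theorem~\ref{th3}). In dimension one there is a single class, and $\G_W(V)$ is the usual space of distributions (section~\ref{1dim}). In dimension two, $\D'$ and $\D$ embed into two of our spaces (section~\ref{comp}). The first of these also contains the characteristic function of $\A_{01}$ (section~\ref{third}). Theorem~\ref{th4} shows that the dependence on the class cannot be removed.

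Several ideas come from elsewhere. The description of a characteristic function by its invariance under a Heisenberg group, and the expansion~(\ref{theta}), follow A.~Weil \cite{W}; the former is also used in dimension one in \cite{OP1}. Vacuum modules inside spaces of semi-infinite distributions appear in \cite{K}. Our elementary functions and their integral are of the kind used by I.~Fesenko \cite{F}. The relation $\sim$ is modelled on the Grassmannian of Segal and Wilson \cite{SW}, and corollary~\ref{ce} is an analogue of Shale's theorem \cite{Sh}.

Section~\ref{gen} needs no countability assumption. From section~\ref{ndim} on, the filtrations are countable, as they are for all varieties over a finite field. Arithmetic schemes and zeta integrals are not considered.

\section{Notations}

Throughout, $k={\mathbb F}_q$, and $\psi\colon k\to\C^*$ is a nontrivial character. Subspaces of $k$-vector spaces are $k$-linear, and $1_W$ is the indicator function of $W$. For commensurable subspaces we put
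$$
[A:B]=\sharp(A/A\cap B)\,/\,\sharp(B/A\cap B).
$$
Intersections are taken before sums. A product of complex vector spaces carries the product of the discrete topologies.

\section{General case}\label{gen}

\subsection{Spaces in duality}\label{dual}

Let $V$, $\check V$ be $k$-vector spaces with a nondegenerate pairing $(a,\xi)\mapsto\xi(a)$. The words ``closed'', ``compact'' and ``continuous'' refer to the weak topologies. Thus a subspace $W$ is closed iff $W=W^{\perp\perp}$, and a linear map is continuous iff it has a transpose. Automorphisms, their inverses and projections onto direct summands are always assumed continuous.

We call a subspace $U\subset V$ {\em open} if it is the annihilator of a compact subspace of $\check V$. (It need not be open in the weak topology.) Finite intersections and continuous preimages of open subspaces are open. All statements below remain true with $V$ and $\check V$ interchanged.

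\begin{lemma}\label{l1}
Let $K$ be a compact, $U$ an open and $W$ a closed subspace.
\begin{enumerate}
\item Every subspace containing $U$ is open, and hence closed.
\item $[K:K\cap U]<\infty$.
\item $(W\cap U)^\perp=W^\perp+U^\perp$ and $(W\cap K)^\perp=W^\perp+K^\perp$.
\end{enumerate}
\end{lemma}
\proof The image of $U^\perp$ in the full dual of $V/U$ is dense and compact, so it is the full dual. Hence every $U'\supset U$ is the annihilator of a closed subspace of $U^\perp$. This proves~1.

If $K/K\cap U$ were infinite, we could choose $U'\supset U$ with $(K\cap U')/(K\cap U)$ countably infinite. By~1 this quotient is a compact Hausdorff group, contrary to Baire's theorem.

In~3 the left hand sides are the closures of the right hand sides. The first sum is closed because $U^\perp$ is compact, and the second by~1. \qed

Put $H=V\times\check V$. For $x=(a,\xi)$ and $y=(b,\eta)$ put $[x,y]=\psi(\eta(a)-\xi(b))$; orthogonal complements in $H$ refer to this pairing. For closed $W$ the subspace $\La_W=W\times W^\perp$ is its own orthogonal complement.

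\begin{defin}
A {\em cut-off} is a pair $N=(K,U)$ with $K$ compact, $U$ open and $K\subset U$. We identify it with the subspace $K\times U^\perp$ of $H$. For a closed subspace $W$ we put $W_N=K+W\cap U$.
\end{defin}

The subspace $W_N$ is closed, and $N\subset N^\perp=U\times K^\perp$. Lemma~\ref{l1} gives
\begin{equation}\label{lag}
\La_{W_N}=N+\La_W\cap N^\perp,\qquad (N\cap\La_W)^\perp=N^\perp+\La_W .
\end{equation}
In particular $(W_N)^\perp=(W^\perp)_{\check N}$, where $\check N=(U^\perp,K^\perp)$ is the dual cut-off. An inclusion $N\subset N_1$ means that $K\subset K_1\subset U_1\subset U$, and it implies $(W_N)_{N_1}=W_{N_1}$.

We write $N\preceq N_1$ if the cut-off $N\cap N_1$ has finite index in $N$. For any $N$, $N_1$ the subspace $N_2=N+N_1\cap N^\perp$ is a cut-off, and by lemma~\ref{l1}
\begin{equation}\label{dir}
N\subset N_2,\qquad N_1\preceq N_2 .
\end{equation}
Thus the preorder $\preceq$ is directed.

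\subsection{Virtual measures}\label{vm}

\begin{defin}
Let $W$, $Z$ be closed subspaces. A compact subspace $K$ is {\em adapted} to them if $W\cap U_0\subset Z+K$ and $Z\cap U_0\subset W+K$ for some open $U_0$. We write $W\sim Z$ if such a $K$ exists. A cut-off $N$ is {\em adapted} if $W_N=Z_N$.
\end{defin}

Both kinds of adaptedness are preserved by enlargement. Note that $W\sim W_N$, and that commensurable subspaces are equivalent.

\begin{lemma}\label{l2}
The relation $\sim$ is an equivalence. A compact subspace $K$ is adapted iff some cut-off $(K,U)$ is adapted. We have $W\sim Z$ iff $W^\perp\sim Z^\perp$.
\end{lemma}
\proof Let $Y\cap U_0\subset Z+K$ and $Z\cap U_0\subset W+K$. Then $Y\cap U_0\subset Z\cap(U_0+K)+K$, and $Z\cap U_0$ has finite index in $Z\cap(U_0+K)$. This gives transitivity.

If $(K,U)$ is adapted, then so is $K$. Conversely, let $K$, $U_0$ be as in the definition. As $U'$ runs over the open subspaces, the closed subspaces $K\cap(W+U')$ form a filtered family with intersection $K\cap W$. By lemma~\ref{l1}, $K\cap U_0$ is a neighbourhood of zero in $K$. By compactness there is an open $U'\subset U_0$ such that
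$$
K\cap(W+U')\subset K\cap W+K\cap U_0,
$$
and the same holds for $Z$. Put $U=K+U'$. Then $W\cap U\subset K\cap W+W\cap U_0\subset Z+K$, so $W_N\subset Z_N$ for $N=(K,U)$. By symmetry $W_N=Z_N$.

The last statement now follows from $(W_N)^\perp=(W^\perp)_{\check N}$. \qed

Let $N=(K,U)$ be adapted and let $K_1\supset K$ be compact. The subspaces $Z\cap K_1+K$ and $W\cap K_1+K$ have the same intersection $W_N\cap K_1$ with $U$. So they are commensurable, and
\begin{equation}\label{ind}
[Z\cap K_1+K:W\cap K_1+K]=\frac{[Z\cap K_1:Z\cap K_1\cap U]}{[W\cap K_1:W\cap K_1\cap U]} .
\end{equation}

\begin{defin}
Let $W\sim Z$. A {\em virtual measure} is a complex function $\mu$ on the adapted compact subspaces such that
$$
\mu(K_1)=[Z\cap K_1+K:W\cap K_1+K]\,\mu(K)\quad\mbox{for}\quad K\subset K_1 .
$$
The space of virtual measures is denoted by $\mu(W\mid Z)$.
\end{defin}

One should think of $\mu(K)$ as the ratio of the volumes of $Z\cap K$ and $W\cap K$. A virtual measure is determined by any one of its values, so $\dim\mu(W\mid Z)\le1$. Theorem~\ref{th1} will give equality.

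\begin{example}\label{haar}{\em
Let $V=W\oplus Y\oplus R$ and $Z=W\oplus Y$, where $Y$ has a compact open subspace $O$. Then $(O,W\oplus O\oplus R)$ is an adapted cut-off. Let $p$ be the projection to $Y$. For adapted $K$ the compact subspace $p(Z\cap K)$ contains $Y\cap U_0$, so it is open. The index~(\ref{ind}) equals $[p(Z\cap K_1):p(Z\cap K)]$. Hence virtual measures are the functions $\mu(K)=m(p(Z\cap K))$, where $m$ is a Haar measure on $Y=Z/W$. This agrees with \cite[\S5.2]{OP1}.}
\end{example}

\subsection{Heisenberg modules}

A {\em module} is a complex vector space $M$ with operators $\pi(x)$, $x\in H$, such that
$$
\pi(0)=1,\qquad \pi(a,\xi)\,\pi(b,\eta)=\psi(\eta(a))\,\pi(a+b,\xi+\eta).
$$
Then $\pi(x)\pi(y)=[x,y]\pi(y)\pi(x)$. We write $T_a=\pi(a,0)$ and $\psi_\xi=\pi(0,\xi)$. The functions on $V$ form a module, with $T_af(v)=f(v+a)$ and $\psi_\xi f(v)=\psi(\xi(v))f(v)$.

The restrictions of $\pi$ to $\La_W$ and to $N$ are representations. We denote their spaces of invariants by $M^W$ and $M^N$. Nonzero elements of $M^W$ are called {\em characteristic functions} of $W$. The submodule generated by $v$ is $\langle v\rangle$. For a closed subspace $B$ we put $\s(B)=\langle1_B\rangle$.

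\begin{lemma}\label{l3}
The module $\s(B)$ is irreducible. For $0\ne v\in M^B$ there is an isomorphism $\s(B)\to\langle v\rangle$ with $1_B\mapsto v$. If a closed subspace $B'$ is commensurable with $B$, then $\s(B')=\s(B)$ and $\s(B)^{B'}=\C1_{B'}$. Otherwise $\s(B)^{B'}=0$.
\end{lemma}
\proof Let $x$ run over representatives of $H/\La_B$. The vectors $\pi(x)v$ span $\langle v\rangle$, and they are eigenvectors of $\La_B$ with distinct characters. This gives the first two statements and $\s(B)^B=\C1_B$.

If $B'\subset B$ has finite index, then $1_B\in\s(B')$, so $\s(B)=\s(B')$. This gives the commensurable case.

A nonzero vector of $\s(B)^{B'}$ has finite, $\La_{B'}$-stable support in $H/\La_B$. So $B'/B'\cap B$ and $B'^\perp/B'^\perp\cap B^\perp$ are finite. The latter separates the points of $B/B\cap B'$, which is therefore finite too. \qed

Fix a cut-off $N$. For $x\in H/N^\perp$ let $M_x=\pi(x)M^N$; this is the eigenspace of $N$ with character $[\,\cdot\,,x]$. The product $\widehat M=\prod_xM_x$ is a module, since $\pi(y)M_x=M_{x+y}$. We write its elements as series.

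\begin{lemma}\label{key}
For every closed $W$ the map $f\mapsto f_0$ is a bijection $\widehat M^W\to M^{W_N}$. Its inverse is
\begin{equation}\label{theta}
f_0\longmapsto\sum_{x\in\La_W/\La_W\cap N^\perp}\pi(x)f_0 .
\end{equation}
\end{lemma}
\proof Let $f\in\widehat M^W$. Then $f_0$ is fixed by $N$ and by $\La_W\cap N^\perp$, hence by $\La_{W_N}$. If $f_x\ne0$, then $x$ is orthogonal to $N\cap\La_W$. By~(\ref{lag}) we may take $x\in\La_W$, and then $f_x=\pi(x)f_0$. Conversely, for $f_0\in M^{W_N}$ the terms of~(\ref{theta}) are well defined, lie in distinct factors and are permuted by $\La_W$. \qed

The next definition describes modules on which one can average over compact subspaces.

\begin{defin}
A {\em regular module} is a module $M$ with linear operators $e_N$, one for each cut-off, such that
\begin{itemize}
\item[(i)] $e_N$ is a projection onto $M^N$ which commutes with $\pi(x)$ for $x\in N^\perp$;
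\item[(ii)] $e_{N_1}e_N=e_{N_1}$ for $N\subset N_1$;
\item[(iii)] for each $N$, a vector $f$ is determined by its {\em $N$-components} $p^N_xf$, $x\in H/N^\perp$, where $p^N_x=\pi(x)e_N\pi(x)^{-1}$.
\end{itemize}
A {\em morphism} is a linear map which commutes with all $\pi(x)$ and all $e_N$.
\end{defin}

Taking components embeds a regular module $M$ into $\widehat M$. So by lemma~\ref{key} the operator $e_N$ maps $M^W$ injectively to $M^{W_N}$. By~(i) we have $e_N\pi(x)=e_N$ for $x\in N$, so $e_N$ kills $M_y$ for $y\notin N^\perp$. Together with~(ii) this gives, for $N\subset N_1$,
\begin{equation}\label{pp}
p^{N_1}_y\,p^N_x=\begin{cases}p^{N_1}_y,& y-x\in N^\perp,\\ 0,&\mbox{otherwise.}\end{cases}
\end{equation}

\subsection{Basic spaces}\label{bs}

Let $W$ be closed. Since $N\subset\La_{W_N}$, the module $\s(W_N)$ is the direct sum of its $N$-eigenspaces. Put
$$
\G_{W,N}=\prod_{x\in H/N^\perp}\s(W_N)_x,\qquad
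\delta_W=\sum_{x\in\La_W/\La_W\cap N^\perp}\pi(x)1_{W_N}\in\G_{W,N}.
$$
The averages of $\delta_W$ over the finite subspaces of $N$ converge to $1_{W_N}$. Hence $\langle\delta_W\rangle$ is dense in $\G_{W,N}$.

\begin{prop}
For $N\preceq N_1$ there is a unique continuous map of modules $j\colon\G_{W,N}\to\G_{W,N_1}$ which preserves $\delta_W$. It is injective.
\end{prop}
\proof Uniqueness follows from density. Let first $N\subset N_1$. By lemma~\ref{key} there is a characteristic function of $W_N$ in $\G_{W,N_1}$ whose $0$-component is $1_{W_{N_1}}$. By lemma~\ref{l3} it defines an embedding $\s(W_N)\to\G_{W,N_1}$. This embedding sends $\s(W_N)_x$ to the product of the factors indexed by $y\in x+N^\perp$. The product of these maps over all $x$ is a continuous injective map of modules $j$. The vector $j\delta_W$ is fixed by $\La_W$ and has $0$-component $1_{W_{N_1}}$. So it equals $\delta_W$ by lemma~\ref{key}.

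If $N$ has finite index in $N_1$, then only finitely many $y$ lie over each $x$. So $j$ maps $\s(W_N)$ into, and hence onto, $\s(W_{N_1})$, and $j$ is a homeomorphism. In the general case use $N\supset N\cap N_1\subset N_1$. \qed

By uniqueness the maps $j$ form an inductive system.

\begin{defin}
The {\em space of distributions} attached to $W$ is
$$\G_W(V)=\varinjlim_N\G_{W,N}.$$
A linear map between two such spaces is {\em continuous} if it maps each term of the limit continuously into some term.
\end{defin}

A continuous linear map is determined by its restriction to $\langle\delta_W\rangle$.

Fix $N$. By~(\ref{dir}) the terms $\G_{W,N_2}$ with $N_2\supset N$ exhaust $\G_W(V)$. On such a term the limit
\begin{equation}\label{av}
e_Nf=\lim_{\Phi}\ \frac1{\sharp\Phi}\sum_{x\in\Phi}\pi(x)f
\end{equation}
over the finite subspaces $\Phi\subset N$ exists. It deletes the factors indexed by $y\notin N^\perp$. It commutes with the maps $j$ by continuity, and conditions (i)--(iii) are evident from this description. Thus $\G_W(V)$ is a regular module, and $e_N\delta_W=1_{W_N}$.

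Let $M$ be a regular module. We call a characteristic function $v\in M^W$ a {\em vacuum} if for every $f\in M$ there is a cut-off $N$ such that all $N$-components of $f$ lie in $\langle e_Nv\rangle$. By construction $\delta_W$ is a vacuum of $\G_W(V)$.

\begin{prop}[Universal property]\label{univ}
If $v\in M^W$ is a vacuum, then there is a unique morphism $M\to\G_W(V)$ with $v\mapsto\delta_W$. It is injective.
\end{prop}
\proof A morphism which kills $v$ kills every $\langle e_Nv\rangle$, so it is zero by~(iii). This proves uniqueness.

Let $M(N)$ be the submodule of vectors whose $N$-components lie in $\langle e_Nv\rangle$. By lemma~\ref{l3} we identify $\langle e_Nv\rangle$ with $\s(W_N)$ so that $e_Nv=1_{W_N}$. Taking components gives an embedding of modules $\iota_N\colon M(N)\to\G_{W,N}$. By lemma~\ref{key} we have $v\in M(N)$ and $\iota_Nv=\delta_W$.

Let $N\subset N_1$. Lemma~\ref{key}, applied to $e_Nv\in M^{W_N}$ and $N_1$, shows that $e_Nv\in M(N_1)$ and $\iota_{N_1}e_Nv=j1_{W_N}$. So $\iota_{N_1}=j\iota_N$ on $\langle e_Nv\rangle$. By~(\ref{pp}) it follows that $M(N)\subset M(N_1)$ and $\iota_{N_1}=j\iota_N$ on $M(N)$. Formula~(\ref{pp}) also shows that $e_N$ preserves $M(N_1)$ and commutes with $\iota_{N_1}$.

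If $N$ has finite index in $N_1$, then by~(\ref{pp}) and~(iii) each $N$-component of a vector is a finite sum of its $N_1$-components. So $\langle e_Nv\rangle=\langle e_{N_1}v\rangle$ by irreducibility, and $M(N)=M(N_1)$. Therefore the maps $\iota_N$ glue to the required morphism. \qed

\subsection{Characteristic functions and central extension}

\begin{lemma}\label{index}
Let $M$ be a regular module with $\dim M^B\le1$ for all closed $B$. Let $W\sim Z$, $0\ne v\in M^W$ and $f\in M^Z$. Then there is a unique $\mu\in\mu(W\mid Z)$ such that $e_Nf=\mu(K)\,e_Nv$ for every adapted cut-off $N=(K,U)$.
\end{lemma}
\proof For adapted $N$ both vectors lie in the line $M^{W_N}$, so $e_Nf=c_Ne_Nv$. By~(ii), $c_N$ does not change when $N$ is enlarged. Two adapted cut-offs $(K,U)$ and $(K,U')$ are contained in $(K,U\cap U')$. So $c_N=\mu(K)$ depends only on $K$. It remains to check that $\mu$ is a virtual measure.

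Let $K\subset K_1$, and choose adapted cut-offs $(K,U)$ and $N_1=(K_1,U_1)$. Shrinking first $U$ and then $U_1$, we may assume that $U_1=K_1+U$. Put
$$
K'=K_1\cap U,\qquad N'=(K',U),\qquad N_0=(K',U_1).
$$
Then $N'$ is adapted, $c_{N'}=\mu(K)$, and $N_0$ has finite index in both $N'$ and $N_1$. The subspaces $W_0=W_{N_0}$ and $Z_0=Z_{N_0}$ of $U_1$ have the same intersection $W_{N'}$ with $U$, so they are commensurable. Identify $\langle e_{N_0}v\rangle$ with $\s(W_0)$. By lemma~\ref{l3} and the hypothesis,
$$
e_{N_0}v=1_{W_0},\qquad e_{N_0}f=c\,1_{Z_0}\quad\mbox{for some } c\in\C .
$$
On $M^{N_0}$ the operators $e_{N'}$ and $e_{N_1}$ are the averages over the finite groups $N'/N_0$ and $N_1/N_0$. The first is multiplication by $1_U$, so $c=\mu(K)$. The second is the average of the translations by $K_1/K'$. Applying it and evaluating at $0$, we get
$$
c\,[Z_0\cap K_1:K']=\mu(K_1)\,[W_0\cap K_1:K'].
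$$
Here $W_0\cap K_1=K'+W\cap K_1$, so the last index equals $[W\cap K_1:W\cap K_1\cap U]$. The same holds for $Z$, and we conclude by~(\ref{ind}). \qed

\begin{Th}\label{th1}
Let $W$, $Z$ be closed subspaces. If $Z\not\sim W$, then $\G_W(V)^Z=0$. If $Z\sim W$, then $\mu(W\mid Z)$ and $\G_W(V)^Z$ are one-dimensional. There is an isomorphism $\mu\mapsto\delta_{Z,\mu}$ between them, determined by
\begin{equation}\label{char}
e_N\delta_{Z,\mu}=\mu(K)\,e_N\delta_W\quad\mbox{for all adapted } N=(K,U).
\end{equation}
\end{Th}
\proof By lemma~\ref{key} we have $\G_{W,N}^Z\simeq\s(W_N)^{Z_N}$. By lemma~\ref{l3} this is a line if $W_N$ and $Z_N$ are commensurable, and zero otherwise. Commensurability implies $W\sim W_N\sim Z_N\sim Z$. Conversely, it holds for adapted $N$. The limit is directed and its maps are injective, so $\G_W(V)^Z$ has the stated dimension.

Now lemma~\ref{index} gives a linear map $\G_W(V)^Z\to\mu(W\mid Z)$. It is injective because $e_N$ is injective on $\G_W(V)^Z$. Since $\dim\mu(W\mid Z)\le1$, it is bijective. \qed

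An automorphism $g$ of $V$ acts on $H$ by $(a,\xi)\mapsto(ga,\xi\circ g^{-1})$. An invertible operator $R$ on a regular module {\em implements} $g$ if $R\pi(x)=\pi(gx)R$ and $Re_N=e_{gN}R$ for all $x$ and $N$.

\begin{cons}\label{ce}
\begin{enumerate}
\item For $0\ne\mu\in\mu(W\mid Z)$ there is a unique isomorphism of regular modules $\G_Z(V)\to\G_W(V)$ with $\delta_Z\mapsto\delta_{Z,\mu}$.
\item An automorphism $g$ can be implemented on $\G_W(V)$ iff $gW\sim W$. The implementing operators correspond bijectively to nonzero $\mu\in\mu(W\mid gW)$ by $R\delta_W=\delta_{gW,\mu}$. They form a central extension of the stabilizer of the class of $W$ by $\C^*$.
\end{enumerate}
\end{cons}
\proof Adapted cut-offs are cofinal by~(\ref{dir}). So by~(\ref{char}) the vector $\delta_{Z,\mu}$ is a vacuum of $\G_W(V)$. Proposition~\ref{univ} gives an injective morphism $\G_W(V)\to\G_Z(V)$ with $\delta_{Z,\mu}\mapsto\delta_Z$, and by symmetry an injective morphism in the opposite direction. By theorem~\ref{th1} and proposition~\ref{univ}, every endomorphism of these regular modules is a scalar. This proves~1.

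If $R$ implements $g$, then $R\delta_W$ is a characteristic function of $gW$, so $gW\sim W$. Conversely, compose the transport of structure $\G_W(V)\to\G_{gW}(V)$ with an isomorphism from~1. Two operators implementing $g$ differ by a scalar. \qed

\subsection{Fourier transform and Poisson formula}

Let $B$, $Z$ be closed and $\varphi\in\s(B)$. The restriction of $\varphi$ to $Z$ is supported on finitely many cosets of $Z\cap B$. On each coset it is a finite linear combination of characters. Let $\int_Z\varphi$ be the sum of the constant terms of these combinations. This integral is invariant under translations by $Z$, and $\int_Z1_B=1$. Put
$$
\F\varphi(\xi)=\int_V\varphi(v)\,\overline{\psi(\xi(v))} .
$$
Then
\begin{equation}\label{four}
\F1_B=1_{B^\perp},\qquad \F T_a=\psi_a\F,\qquad \F\psi_\xi=T_{-\xi}\F .
\end{equation}
Hence $\F$ is a bijection $\s(B)\to\s(B^\perp)$, and $\F\F\varphi(v)=\varphi(-v)$.

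\begin{prop}\label{ft}
The maps $\F\colon\s(W_N)\to\s((W^\perp)_{\check N})$ extend to a unique continuous bijection $\F\colon\G_W(V)\to\G_{W^\perp}(\check V)$. It satisfies the last two relations~(\ref{four}), and
$$
\F\delta_W=\delta_{W^\perp},\qquad \F e_N=e_{\check N}\F .
$$
The composition $\F\circ\F$ is induced by $v\mapsto-v$.
\end{prop}
\proof By~(\ref{four}), $\F$ carries the $N$-eigenspaces to the $\check N$-eigenspaces. So it extends to a homeomorphism $\G_{W,N}\to\G_{W^\perp,\check N}$, which sends $\delta_W$ to $\delta_{W^\perp}$ by lemma~\ref{key}. These extensions commute with the maps $j$, because $\langle\delta_W\rangle$ is dense. The remaining statements follow by continuity, using~(\ref{av}). \qed

\begin{Th}[Poisson formula]\label{th2}
Let $Z$ be any closed subspace of $V$, let $W\sim Z$ and $\mu\in\mu(W\mid Z)$. There is a unique $\check\mu\in\mu(W^\perp\mid Z^\perp)$ such that $\check\mu(U^\perp)=\mu(K)$ for all adapted cut-offs $(K,U)$, and
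$$
\F(\delta_{Z,\mu})=\delta_{Z^\perp,\check\mu}\qquad\mbox{in}\quad\G_{W^\perp}(\check V).
$$
\end{Th}
\proof By~(\ref{four}) the vector $\F\delta_{Z,\mu}$ is fixed by $\La_{Z^\perp}$. By theorem~\ref{th1} it equals $\delta_{Z^\perp,\check\mu}$ for some virtual measure $\check\mu$. If $N=(K,U)$ is adapted to $W$, $Z$, then $\check N$ is adapted to $W^\perp$, $Z^\perp$. By~(\ref{char}) and proposition~\ref{ft},
$$
\check\mu(U^\perp)\,e_{\check N}\delta_{W^\perp}=e_{\check N}\F\delta_{Z,\mu}=\F e_N\delta_{Z,\mu}=\mu(K)\,e_{\check N}\delta_{W^\perp}.
$$
So $\check\mu(U^\perp)=\mu(K)$. A single value determines $\check\mu$. \qed

\begin{nt}\label{distr}{\em
The elements of $\G_{W,N}$ are functionals on $\s(W_N)$, by $(f,\varphi)=\sum_x\int_Vf_x\varphi$. The sum is finite, since the eigenspace indexed by $(a,\xi)$ pairs only with the one indexed by $(a,-\xi)$. For adapted $N$, formula~(\ref{theta}) gives $(\delta_{Z,\mu},\varphi)=\mu(K)\int_Z\varphi$. Thus $\delta_{Z,\mu}$ is integration over $Z$.}
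\end{nt}

\subsection{Direct and inverse images}

\begin{prop}\label{images}
Let $V=Y'\oplus Y$, and let $Q\subset Y'$, $W\subset Y$ be closed. There is a unique continuous map $\G_W(Y)\to\G_{Q\oplus W}(V)$ which commutes with $\pi(x)$ for $x\in Y\times\check Y$ and sends $\delta_W$ to $\delta_{Q\oplus W}$. It is a bijection onto the vectors fixed by $\La_Q\subset Y'\times\check Y'$.
\end{prop}
\proof Let $(K,U)$ be a cut-off in $V$, and let $p'$, $p$ be the projections. Put $N'=(p'K\cap U,\,Y'\cap U)$ and $N=(pK\cap U,\,Y\cap U)$. Then $(K,U)\preceq N'\oplus N$, so direct sums of cut-offs are cofinal. For these we have
$$
\G_{Q\oplus W,N'\oplus N}=\prod_{x',x}\s(Q_{N'})_{x'}\otimes\s(W_N)_x .
$$
Apply lemmas~\ref{key} and~\ref{l3} to this space as a module for $Y'$. They show that $f\mapsto\delta_Q\otimes f$ is a bijection from $\G_{W,N}$ onto the $\La_Q$-invariants. This map is continuous and equivariant, and it sends $\delta_W$ to $\delta_{Q\oplus W}$. Uniqueness and compatibility with the maps $j$ follow from density. \qed

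Let the triple~(\ref{triple}) be split. Taking $Y=V'$, $Q=0$, and then $Y=V''$, $Q=V'$, we obtain
$$
\alpha_*\colon\G_W(V')\to\G_W(V),\qquad \beta^*\colon\G_W(V'')\to\G_{\beta^{-1}W}(V)
$$
for every closed $W$ in $V'$, respectively in $V''$. These are the unique continuous maps which preserve the vectors $\delta$ and satisfy
$$
\pi(\alpha a,\xi)\,\alpha_*=\alpha_*\,\pi(a,\xi\circ\alpha),\qquad
\pi(a,\xi\circ\beta)\,\beta^*=\beta^*\,\pi(\beta a,\xi).
$$
So they do not depend on the splitting. By the same uniqueness they are compatible with compositions, and $\F\alpha_*=\check\alpha^*\F$, $\F\beta^*=\check\beta_*\F$.

\section{$n$-dimensional case}\label{ndim}

\subsection{$C_n$-spaces}

We recall the inductive definitions of \cite{O}. A $C_0$-space is a finite-dimensional space, and every exact triple of such spaces is admissible. A $C_n$-space has an exhaustive separated filtration $F(i)$, indexed by a set which is directed both upwards and downwards. Each $F(j)/F(i)$ is a $C_{n-1}$-space, and the triples $F(j)/F(i)\to F(l)/F(i)\to F(l)/F(j)$ are admissible.

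An exact triple~(\ref{triple}) is admissible if the filtration of $V$ induces parts of the filtrations of $V'$ and $V''$ which are cofinal in both directions, and induces admissible triples on the quotients. The space $V$ is complete if all quotients are complete and $F(j)=\varprojlim_iF(j)/F(i)$. The dual $\check V$ consists of the functionals which vanish on some $F(i)$ and lie in the dual of $F(j)/F(i)$ for all $j\ge i$.

{\em From now on all $C_n$-spaces are complete, and all index sets are at most countable.} Examples are $k((t_1))\dots((t_n))$ and the adelic spaces of $n$-dimensional varieties over $k$, see \cite[\S2.2]{O}.

Choose a decreasing chain $F_r$, $r\in{\mathbb Z}$, cofinal in the filtration in both directions, and put $V_r=F_r/F_{r+1}$. We write
$$
{\prod}'V_r=\bigoplus_{r<0}V_r\times\prod_{r\ge0}V_r,\quad\mbox{with dual}\quad\prod_{r<0}\check V_r\times\bigoplus_{r\ge0}\check V_r .
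$$
The following splitting is standard for countable Tate objects, cf.~\cite{BGW}.

\begin{lemma}\label{split}
As a triple of filtered spaces in duality, an admissible triple~(\ref{triple}) is isomorphic to ${\prod}'V'_r\to{\prod}'(V'_r\oplus V''_r)\to{\prod}'V''_r$. In particular it is split, and the pairings are nondegenerate. Every compact subspace of $V$ lies in some $F_r$, and every open subspace contains some $F_r$.
\end{lemma}
\proof By induction, admissible triples of $C_{n-1}$-spaces are split. Call a linear section $V_r\to F_r$ good if all the induced maps $V_r\to F_r/F_b$ are continuous. A good section exists: compose continuous sections of the maps $F_r/F_{b+1}\to F_r/F_b$ and use completeness. By induction on $b-a$, any family of good sections identifies $F_a/F_b$ with $\bigoplus_{a\le r<b}V_r$ as spaces in duality. Hence it identifies $V$ with ${\prod}'V_r$.

Now write $V_r=V'_r\oplus V''_r$. On the first summand use a good section for $V'$. On the second use the restriction of a good section for $V$; it projects to a good section for $V''$. This gives the required isomorphism.

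Suppose that a compact $K$ contains vectors $c_m$ whose lowest nonzero coordinates have degrees $0>r_1>r_2>\dots$. Choose $\xi_m\in\check V_{r_m}$ with $\xi_m(c_m)\ne0$. Then the $c_m$ are linearly independent modulo the open subspace $(\prod_mk\xi_m)^\perp$, contrary to lemma~\ref{l1}. The statement on open subspaces is dual. \qed

Thus $V'$ is closed and $V'^\perp=\check V''$. Theorems~\ref{th1} and~\ref{th2} now solve Problem~1.

\begin{cons}[$n$-dimensional Poisson formula]
For every $n$ and every admissible triple~(\ref{triple}) of $C_n$-spaces, the maps $\alpha_*$ and $\beta^*$ are defined. For every $W\sim V'$ and every $\mu$ in the line $\mu(W\mid V')$ we have
$$
\F(\delta_{V',\mu})=\delta_{\check V'',\check\mu}.
$$
\end{cons}

\subsection{Invariant classes}

We call the at most countable sums of copies of $k$ {\em discrete spaces}, and their duals {\em compact spaces}. A space has {\em type $\Pi$} if it is a countable product of discrete spaces. It has {\em type $\Sigma$} if it is a countable sum of compact spaces.

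A continuous linear map is {\em compact} if it sends some open subspace into a compact one. This property is preserved by composition with continuous maps on either side. Put $P=\prod_{\mathbb N}\bigoplus_{\mathbb N}k$. Every open subspace of $P$ contains one of the infinite discrete factors. So the identity of $P$ is not compact, and by duality neither is the identity of $\check P$.

\begin{lemma}\label{types}
\begin{enumerate}
\item A $C_n$-space which is not of type $\Pi$ has a direct summand $\check P$. One which is not of type $\Sigma$ has a direct summand $P$.
\item Every continuous map from a space of one of the two types to a space of the other type is compact.
\end{enumerate}
\end{lemma}
\proof Suppose that $V={\prod}'V_r$ has no summand $\check P$. By induction all $V_r$ have type $\Pi$. A non-discrete space of type $\Pi$ has a summand $\prod_{\mathbb N}k$. So almost all $V_r$ with $r<0$ are discrete, and $V$ has type $\Pi$. The second half of~1 is dual.

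Let $T\colon\prod_rD_r\to\bigoplus_sK_s$ be continuous, with $D_r$ discrete and $K_s$ compact. If $T$ is not compact, there are $x_m\in\prod_{r\ge m}D_r$ with $Tx_m\notin\bigoplus_{s\le m}K_s$. All $x_m$ lie in one product of finite subspaces, so all $Tx_m$ lie in one compact subspace. As in lemma~\ref{split}, this subspace is contained in a finite sum of the $K_s$, which is a contradiction.

Let $T\colon\bigoplus_sK_s\to\prod_rD_r$ be continuous. Its entries $T_{rs}\colon K_s\to D_r$ have finite images. So $\bigoplus_s\bigcap_{r\le s}\ker T_{rs}$ is open, and $T$ maps it into the compact subspace $\prod_r\sum_{s<r}T_{rs}(K_s)$. \qed

\begin{Th}\label{th3}
For an admissible triple~(\ref{triple}) of $C_n$-spaces the following conditions are equivalent.
\begin{enumerate}
\item Every automorphism of $V$ can be implemented on $\G_{V'}(V)$.
\item Every continuous map $V'\to V''$ is compact.
\item At least one of $V'$, $V''$ has type $\Pi$, and at least one has type $\Sigma$.
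\end{enumerate}
For a given $V$, such subspaces $V'$ form at most four classes.
\end{Th}
\proof Write $V=V'\oplus V''$. A direct summand $Z$ of $V$ satisfies $Z\cap U\subset V'+K$ for some $U$, $K$ iff $\beta|_Z$ is compact. By corollary~\ref{ce}, condition~1 means that $gV'\sim V'$ for all $g$. It therefore follows from~2, applied to $\beta g\alpha$ and $\beta g^{-1}\alpha$. Conversely, 1 applied to $g(x,y)=(x,y+Tx)$ shows that any continuous $T\colon V'\to V''$ is compact.

If~3 fails, then $V'$ and $V''$ have a common summand $P$ or $\check P$, so~2 fails. Suppose that~3 holds. If one of the two spaces has both types, then its identity is compact by lemma~\ref{types}. Then~2 holds, and $V'\sim0$ or $V'\sim V$. Otherwise the pair $(V',V'')$ has types $(\Pi,\Sigma)$ or $(\Sigma,\Pi)$, and~2 holds by the same lemma. For two triples with the same pair of types, the first term of each maps compactly to the third term of the other. So their first terms are equivalent. \qed

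\begin{nt}{\em
Let $n\ge3$, and let ${\cal O}$ be the discrete valuation ring of $k((t_1))\dots((t_n))$. Then $t_n{\cal O}\not\sim{\cal O}$, since ${\cal O}/t_n{\cal O}$ has a summand $P$. So the multiplicative group of the field does not act on $\G_{\cal O}$ itself. It acts on $\bigoplus_m\G_{t_n^m{\cal O}}$ by transport of structure.}
\end{nt}

\section{One-dimensional case}\label{1dim}

A $C_1$-space $V$ is a locally compact group. Let $\D(V)$ be the space of locally constant functions with compact support, $\D'(V)$ its dual, and $\mu(W)$ the line of Haar measures on $W$.

\begin{prop}\label{one}
All closed subspaces of a $C_1$-space are equivalent, and canonically $\G_W(V)=\D'(V)\otimes\mu(W)^*$.
\end{prop}
\proof A term $O$ of the filtration is compact and open. For $N_0=(O,O)$ we have $W_{N_0}=O$ for all $W$, and $N\preceq N_0$ for all $N$ by lemma~\ref{l1}. So $\G_W(V)=\G_{W,N_0}$. The eigenspaces of $N_0$ in $\s(O)=\D(V)$ are lines, and remark~\ref{distr} identifies their product with $\D'(V)$. Here $\delta_W$ becomes the Haar measure $m$ on $W$ with $m(W\cap O)=1$. After tensoring with $m^{-1}$ the identification does not depend on $O$, by density of $\langle\delta_W\rangle$. \qed

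Under this identification $\F$ is the usual Fourier transform, and theorem~\ref{th2} is the classical Poisson formula.

\begin{example}{\em
Let $V$ be the adelic space of a smooth projective curve, identified with its dual by a rational form $\omega$. Take $W=0$, let $Z=Z^\perp$ be the function field, and let $\mu(K)=\sharp(Z\cap K)$. On compact open subspaces $O$ the measure $\check\mu$ is proportional to $\sharp(Z\cap O)/{\rm vol}(O)$. So the identity $\check\mu(O^\perp)=\mu(O)$ says that $h^0(D)-h^0((\omega)-D)-\deg D$ does not depend on $D$. This is the Riemann--Roch theorem.}
\end{example}

\section{Two-dimensional case}

\subsection{Comparison with the spaces $\D$ and $\D'$}\label{comp}

Let $V={\prod}'V_r$ be a $C_2$-space. Each $V_r$ is the sum of a discrete and a compact space. By lemma~\ref{types} and its proof, $V$ has type $\Pi$ iff $V_r$ is discrete for $r\ll0$. It has type $\Sigma$ iff $V_r$ is compact for $r\gg0$. So the triples in formula~I of \cite{OP1} have types $(\Pi,\Sigma)$, and those in formula~II have types $(\Sigma,\Pi)$.

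Let $\D_{F_0}(V)$ and $\D'_{F_0}(V)$ be the spaces of \cite[\S5.3]{OP1}. Their definitions are recalled in the next proof.

\begin{prop}
\begin{enumerate}
\item The space $\D'_{F_0}(V)$ is the submodule of $\G_{F_0}(V)$ formed by the vectors which are fixed by $F_{m+1}\times F_{-m}^\perp$ for some $m$.
\item Let $L=V'$ in an admissible triple with all $V'_r$ compact and all $V''_r$ discrete. Then $\D_{F_0}(V)$ embeds into $\G_L(V)$, and its characteristic function of $L$ goes to $\delta_L$.
\end{enumerate}
Both embeddings commute with the Fourier transforms.
\end{prop}
\proof Put $Y_m=F_{-m}/F_{m+1}=V_{-m}\oplus\dots\oplus V_m$. By definition,
$$
\D'_{F_0}(V)=\varinjlim_m\D'(Y_m)\otimes\mu(F_0/F_{m+1})^*,
$$
with respect to the one-dimensional direct and inverse images. By proposition~\ref{one} the $m$-th term is $\G_{F_0/F_{m+1}}(Y_m)$. The transition maps are continuous and equivariant, and they preserve the vectors $\delta$. So they are the maps of proposition~\ref{images}, and that proposition gives~1. The Fourier transform of \cite{OP1} is defined term by term. It agrees with ours because $\F$ interchanges direct and inverse images.

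For~2, write $L={\prod}'L_r$ with $L_r$ compact and open in $V_r$, by lemma~\ref{split}. The Haar measures with ${\rm vol}(L_r)=1$ trivialize the lines of measures in the definition of $M=\D_{F_0}(V)$. Then $M=\varprojlim_m\D(Y_m)$, where the map $\D(Y_m)\to\D(Y_{m-1})$ puts $v_{-m}=0$ and integrates over $v_m$. The characteristic function of $L$ is $\theta=\bigotimes_r1_{L_r}$.

By lemma~\ref{split}, any element of $H$ and any cut-off $N$ lie in $F_{-m}\times F_{m+1}^\perp$ for large $m$. So they act on $\D(Y_m)$ for large $m$, compatibly with the transition maps. Each such $\D(Y_m)$ is the direct sum of its $N$-eigenspaces. The termwise projections $e_N$ make $M$ a regular module. By proposition~\ref{univ} it is enough to show that $\theta$ is a vacuum.

Let $f=(f_m)\in M$, and put $\tilde f_m=f_m\otimes\bigotimes_{|r|>m}1_{L_r}\in\langle\theta\rangle$. For $m\ge1$ choose compact open subspaces $L'_m\supset L_m$ and $L'_{-m}\subset L_{-m}$ such that $f_m$ vanishes for $v_m\notin L'_m$ and is invariant under $L'_{-m}$. Put
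$$
N_m=L'_m\times(L'_{-m})^\perp\subset V_m\times\check V_{-m},\qquad N=\prod_{m\ge1}N_m .
$$
These are cut-offs. The operator $e_{N_m}$ sends both $f_m$ and $1_{L_{-m}}\otimes f_{m-1}\otimes1_{L_m}$ to
$$
{\rm vol}(L'_m)^{-1}\,1_{L'_{-m}}\otimes f_{m-1}\otimes1_{L'_m}.
$$
Thus $e_{N_m}(\tilde f_m-\tilde f_{m-1})=0$.

Fix $x\in H$. There is $m_0$ such that $x\in N_m^\perp$ for $m>m_0$. Then $p^N_x=p^N_xe_{N_m}$ by~(\ref{pp}), so $p^N_x\tilde f_m=p^N_x\tilde f_{m_0}$ for $m\ge m_0$. The vectors $f$ and $\tilde f_m$ have the same $m$-th term, and $p^N_x$ acts termwise for large $m$. Hence $p^N_xf=p^N_x\tilde f_{m_0}$. This vector lies in $\langle e_N\theta\rangle$ by lemma~\ref{key}, so $\theta$ is a vacuum.

The Fourier transform of \cite{OP1} acts termwise on $M$. So it satisfies the relations of proposition~\ref{ft}, and it agrees with ours by the uniqueness in proposition~\ref{univ}. \qed

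The characteristic functions in \cite[\S5.9]{OP1} are fixed by $\La_{V'}$, so they are among our $\delta_{V',\mu}$. Thus the Poisson formulas I and II become cases of theorem~\ref{th2}.

\subsection{A third Poisson formula}\label{third}

Suppose now that all $V'_r$ are discrete and all $V''_r$ are compact. Put $W=F_0$, and choose a splitting as in lemma~\ref{split}. Then
$$
K=W\cap V'',\qquad U=(W\cap V')\oplus V''
$$
form a cut-off $N$ with $V'_N=W_N=W$. So $V'\sim W$ and $e_N\delta_W=\delta_W$. By lemma~\ref{key}, the characteristic function of $V'$ with $\mu(K)=1$ is the convergent series
$$
\Theta(V',W)=\sum_{a\in V'/V'\cap W}\ \ \sum_{\xi\in V'^\perp/V'^\perp\cap W^\perp}\psi_\xi T_a\,\delta_W\ \in\ \G_W(V).
$$
The dual triple is of the same kind, and $\check N$ is the corresponding cut-off. So theorem~\ref{th2} gives $\F\Theta(V',W)=\Theta(V'^\perp,W^\perp)$.

Let $X$ be a smooth projective surface over $k$ with a nonzero rational $2$-form $\omega$. We use the following facts from \cite[\S\S2, 4]{OP3}. The adelic space $\A$, filtered by the subspaces $\A_{12}(D)$, is a complete $C_2$-space. It is self-dual under the residue pairing, with
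$$
\A_{01}^\perp=\A_{01},\qquad\A_{12}(D)^\perp=\A_{12}((\omega)-D).
$$
The quotients of the induced filtrations are discrete for $\A_{01}$ and compact for $\A/\A_{01}$. Together with theorem~\ref{th3} this gives the following.

\begin{cons}[Poisson formula III]
The space $\G_{\A_{12}(D)}(\A)$ contains the space $\D'_{\A_{12}(D)}(\A)$ and the characteristic function $\Theta_D=\Theta(\A_{01},\A_{12}(D))$ of $\A_{01}$. A central extension of the group of all automorphisms of $\A$ acts on it, and
$$
\F(\Theta_D)=\Theta_{(\omega)-D}.
$$
\end{cons}

The enlargement of the spaces is necessary. A vector of $\D'$ is fixed by some $F_{-m}^\perp$. If it is also fixed by $T_a$ with $a\in\A_{01}\setminus F_{-m}$, it is zero by the commutation relation. A vector of $\D$ fixed by $\A_{01}$ is zero as well, since its terms are compactly supported and invariant under infinite discrete subspaces.

\subsection{Necessity of several spaces}

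Choose one $W$ in each class, and form the direct sum of the spaces $\G_W(V)$. This is a single regular module in which every closed subspace has exactly one characteristic function up to a scalar, and in which all Poisson formulas hold. The next theorem shows that, already in dimension two, no module with this uniqueness property has a projective action of the automorphisms. This answers Problem~2.

\begin{Th}\label{th4}
Let $V=k((u))((t))$, and let $M$ be a regular module with $\dim M^B\le1$ for all closed $B$. Suppose that $W=k((u))[[t]]$ and $L=k[[u]]((t))$ have characteristic functions in $M$. Then the multiplications by $u$ and $t$ cannot be implemented by operators $R_u$, $R_t$ which commute up to a scalar.
\end{Th}
\proof Suppose that $R_tR_u=cR_uR_t$. Take $0\ne f\in M^W$ and put $v=R_tf\in M^{tW}$. Since $u$ preserves $W$ and $tW$, we have $R_uv=\lambda v$ and $R_uf=\lambda'f$. Here $\lambda'=c\lambda$.

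Lemma~\ref{index} gives a nonzero $\mu\in\mu(tW\mid W)$ with $e_Nf=\mu(K)e_Nv$ for adapted $N$. Applying $R_u$, we get $\lambda'\mu(uK)=\lambda\mu(K)$. By example~\ref{haar}, $\mu$ is a Haar measure on $W/tW=k((u))$, so $\mu(uK)=q^{-1}\mu(K)$. Hence $c=q$.

The same argument applies to $L=uL\oplus k((t))$, with $u$ and $t$ interchanged. It gives $c^{-1}=q$, which is a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{BGW} O. Braunling, M. Groechenig, J. Wolfson, {\em Tate objects in exact categories}, Mosc. Math. J. 16 (2016), 433--504.
\bibitem{D} A. Deitmar, {\em Harmonic analysis over adelic spaces}, arXiv:0708.0322.
\bibitem{F} I. Fesenko, {\em Analysis on arithmetic schemes. I}, Doc. Math., Extra Volume Kato (2003), 261--284.
\bibitem{K} M. Kapranov, {\em Semiinfinite symmetric powers}, arXiv:math/0107089.
\bibitem{Kaz} D. Kazhdan, {\em Fourier transform over local fields}, Milan J. Math. 74 (2006), 213--225.
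\bibitem{LZ} D. Liu, Y. Zhu, {\em LCA(2), Weil index, and product formula}, arXiv:1708.09205.
\bibitem{O} D. V. Osipov, {\em Adeles on $n$-dimensional schemes and categories $C_n$}, Internat. J. Math. 18 (2007), 269--279; arXiv:math/0509189.
\bibitem{OP1} D. V. Osipov, A. N. Parshin, {\em Harmonic analysis on local fields and adelic spaces. I}, Izv. Math. 72 (2008), 915--976; arXiv:0707.1766.
\bibitem{OP2} D. V. Osipov, A. N. Parshin, {\em Harmonic analysis on local fields and adelic spaces. II}, Izv. Math. 75 (2011), 749--814; arXiv:0912.1577.
\bibitem{OP3} D. V. Osipov, A. N. Parshin, {\em Harmonic analysis and the Riemann--Roch theorem}, arXiv:1107.0408.
\bibitem{SW} G. Segal, G. Wilson, {\em Loop groups and equations of KdV type}, Publ. Math. IH\'ES 61 (1985), 5--65.
\bibitem{Sh} D. Shale, {\em Linear symmetries of free boson fields}, Trans. Amer. Math. Soc. 103 (1962), 149--167.
\bibitem{W} A. Weil, {\em Sur certains groupes d'op\'erateurs unitaires}, Acta Math. 111 (1964), 143--211.
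\end{thebibliography}

\end{document}
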